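\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Adv}{\mathrm{Adv}^{\pm}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\rt}{\mathrm{root}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\proj}{proj}

\title{Optimal Quantum Algorithms for\\ Unbalanced Formulas and Game Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reichardt (2009) showed that a quantum computer can evaluate a read-once formula over any finite gate set with an optimal number of queries and only a polylogarithmic overhead in time, provided that the formula is almost balanced. We remove the balance condition. Every such formula $\varphi$ with $N$ leaves can be evaluated with $O(\Adv(\varphi))$ queries in time $\Adv(\varphi)\cdot\polylog N$, where $\Adv$ is the general adversary bound. As in Reichardt's theorem, the algorithm has coherent read access to a classical string computed from $\varphi$ in polynomial time.

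We also determine the quantum query complexity of MIN-MAX trees. The value of any game tree with $N$ leaves, together with a line of optimal play, can be found with $O(\sqrt N)$ comparisons in time $\sqrt N\cdot\polylog N$. The number of comparisons is optimal for every tree. This removes the logarithmic factor lost in the reduction of Cleve, Gavinsky and Yonge-Mallo (TQC 2008).
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper is about the effect of the shape of a formula on the cost of evaluating it with a quantum computer.

A \emph{read-once formula} is a rooted tree whose internal nodes are Boolean gates and whose $N$ leaves are distinct variables. The formula is known in advance and the variables are read through an oracle. In a \emph{MIN-MAX tree}, or game tree, the variables come from a totally ordered set, the gates compute minima and maxima, and the oracle compares two variables.

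There are two resources to consider. One is the number of \emph{queries} to the oracle. The other is \emph{time}, which also counts the gates applied between queries. Both have been studied extensively, and we recall the results closest to ours.

\begin{itemize}
\item Every AND-OR formula requires $\Omega(\sqrt N)$ queries~\cite{BS}. Grover's algorithm~\cite{Grover} meets this bound for a single gate. Following Farhi, Goldstone and Gutmann~\cite{FGG}, Ambainis, Childs, Reichardt, \v{S}palek and Zhang~\cite{ACRSZ} met it for approximately balanced formulas. For arbitrary AND-OR formulas they obtained $\sqrt N\,2^{O(\sqrt{\log N})}$ by first reducing the depth~\cite{BCE,BB}. Reichardt~\cite{ReiGame} improved this to a time-efficient algorithm with $O(\sqrt N\log N)$ queries.

\item Reichardt and \v{S}palek~\cite{RS} used span programs to treat balanced formulas over larger gate sets. Reichardt~\cite{ReiUnb} gave a query-optimal and time-efficient algorithm over every finite gate set, for formulas that are \emph{almost balanced}. This means that at every gate the adversary bounds of the input subformulas are within a constant factor of each other.

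\item The query complexity of every Boolean function $f$ is $\Theta(\Adv(f))$~\cite{HLS,ReiSpan,ReiRefl}. This gives no bound on time. More recent frameworks, such as those of Belovs, Jeffery and Yolcu~\cite{BJY}, Jeffery and Pass~\cite{JP} and Cornelissen~\cite{Cor}, keep track of time under composition. To our knowledge, none of them gives a polylogarithmic overhead for formulas of unbounded depth over arbitrary gates.

\item D\"urr and H{\o}yer~\cite{DH} find the minimum of $N$ values with $O(\sqrt N)$ comparisons. Cleve, Gavinsky and Yonge-Mallo~\cite{CGY} reduce an arbitrary MIN-MAX tree to $O(\log N)$ searches and AND-OR evaluations. With~\cite{ReiRefl} this gives $O(\sqrt N\log N)$ comparisons, which is the best bound we know of.
\end{itemize}

\paragraph{The questions.} These results leave two problems open. Can \emph{every} read-once formula over a finite gate set be evaluated with optimally many queries and a polylogarithmic overhead in time? And is finding the value of a game asymptotically harder than deciding who wins it?

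\paragraph{Motivation.} We have three reasons for asking.
\begin{itemize}
\item For formulas, the adversary bound can be computed gate by gate. This makes them a basic test of whether optimal adversary solutions can be turned into fast algorithms.
\item The classical way to handle a deep formula is to rebalance it~\cite{Spira,Brent}. Rebalancing duplicates leaves, and an algorithm that treats the copies as independent variables is no longer optimal. A different method is needed.
\item Game trees usually have numerical payoffs and plays of very different lengths, so both difficulties arise together.
\end{itemize}

\paragraph{Results.} We answer both questions. Time is measured as in~\cite{ReiUnb}: a classical preprocessing step sees the formula but not the input, and the quantum algorithm can read its output coherently at unit cost per lookup.

\begin{theorem}[Main Result]
\label{thm:main}
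Fix $k$, and let $\varphi$ be a read-once formula with $N$ leaves and arbitrary Boolean gates of fan-in at most $k$. After $\poly(N)$ classical preprocessing, $\varphi$ can be evaluated with error probability at most $1/3$ using $O(\Adv(\varphi))$ quantum queries and time $\Adv(\varphi)\cdot\polylog N$.
\end{theorem}

The constant in the query bound does not depend on $k$. Since wide AND and OR gates can be split into binary ones, we get the following special case.

\begin{corollary}
\label{cor:andor}
After $\poly(N)$ classical preprocessing, any AND-OR formula with $N$ leaves can be evaluated with $O(\sqrt N)$ queries in time $\sqrt N\cdot\polylog N$.
\end{corollary}

Our second theorem shows that numerical payoffs cost only a constant factor more.

\begin{theorem}[Game Trees]
\label{thm:game}
Let $F$ be a MIN-MAX tree with $N$ leaves, of any depth and fan-in. After $\poly(N)$ classical preprocessing, a quantum algorithm that makes $O(\sqrt N)$ comparisons and runs in time $\sqrt N\cdot\polylog N$ finds, with probability at least $2/3$, a leaf that attains the value of $F$ and is reached by optimal play. Every such tree requires $\Omega(\sqrt N)$ comparisons.
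\end{theorem}

\section{Preliminaries}
\label{sec:prelims}

\paragraph{Basic notation.} We write $\log$ for the logarithm to base $2$, and assume $N\ge2$. Implied constants may depend on $k$ unless we say otherwise. For subspaces $L\subseteq K$, the orthogonal complement of $L$ in $K$ is denoted by $K\ominus L$. The \emph{reflection through $K$} acts as $+1$ on $K$ and as $-1$ on $K^\perp$. The \emph{mass} of a vector on a set of coordinates is the sum of the squares of its entries there.

\subsection{Formulas and quantum algorithms}

\paragraph{The model.} A query to a Boolean input $x$ maps $\ket{i,b}$ to $\ket{i,b\oplus x_i}$. A comparison maps $\ket{i,j,b}$ to $\ket{i,j,b\oplus[x_i<x_j]}$. A \emph{lookup} is a query to the read-only classical string written by the preprocessing. Time counts queries, lookups, and one- and two-qubit gates. All qubits start in the state $\ket0$. We do not assume random access to quantum memory.

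\paragraph{A normal form.} For a node $v$, let $\varphi_v$ be the subformula rooted at $v$ and $N_v$ its number of leaves. We allow a leaf to be a negated variable. By propagating constants, deleting irrelevant inputs and absorbing unary gates, we may assume that every gate has at least two inputs and depends on all of them. (A constant formula needs no queries.) In particular the height is less than $N$.

Order the children of each gate so that the first has the most leaves. We call this child \emph{heavy} and the others \emph{light}. A light child $c$ of $v$ has $N_c\le N_v/2$. We may also assume that for each gate $g$ there is an assignment $z$ to its light inputs such that
\begin{equation}
\label{eq:sensitive}
g(0,z)=0\quad\text{and}\quad g(1,z)=1.
\end{equation}
Indeed, for some $z$ the gate computes its first input or the negation of it. In the second case we negate both the first input of the gate and the output of the heavy child. We do this from the root downwards.

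\paragraph{The adversary bound.} A \emph{solution} for $g\colon\{0,1\}^n\to\{0,1\}$ is a family of real vectors $u_{y,i}$, for $y\in\{0,1\}^n$ and $1\le i\le n$, such that
\begin{equation}
\label{eq:dual}
\sum_{i:\,y_i\ne y'_i}\langle u_{y,i},u_{y',i}\rangle=1\qquad\text{whenever }g(y)\ne g(y').
\end{equation}
Its \emph{cost} for positive weights $s=(s_1,\dots,s_n)$ is $\max_y\sum_i s_i\|u_{y,i}\|^2$. The minimum cost is the general adversary bound $\Adv_s(g)$, in the dual form of~\cite{ReiSpan}. We omit $s$ when all weights are $1$.

The bound is nondecreasing and homogeneous in $s$. Taking $u_{y,i}=\ket{y_1\cdots y_{i-1}}$ shows that it is at most $\sum_is_i$. If $g$ depends on input $i$, then~\eqref{eq:dual} for a pair differing only at $i$ shows that it is at least $s_i$.

\begin{theorem}[\cite{HLS,ReiSpan,ReiRefl}]
\label{thm:adv}
The bounded-error quantum query complexity of a Boolean function $f$ is $\Theta(\Adv(f))$. If $f=g(f_1,\dots,f_n)$ for nonconstant functions $f_i$ on disjoint sets of variables, then $\Adv(f)=\Adv_s(g)$ with $s_i=\Adv(f_i)$. In particular, an AND-OR formula with $N$ leaves has $\Adv=\sqrt N$.
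\end{theorem}

\subsection{Transducers}

The next lemma is a special case of the implementation of transducers by Belovs, Jeffery and Yolcu~\cite{BJY}. It says that an operation which acts on little mass needs to be executed only rarely. Appendix~\ref{sec:BJY} contains a proof.

\begin{lemma}
\label{lem:BJY}
Let $R,U_1,\dots,U_r$ be unitaries and $P_1,\dots,P_r$ pairwise orthogonal projectors, where $U_j$ is the identity on $\ker P_j$. Let $\iota$ be a unit vector. Suppose that $w\perp\iota$ and $\sigma\in\{\pm1\}$ satisfy
\[
U_r\cdots U_1R\,(\iota+w)=\sigma\iota+w,
\]
and put $m_j=\|P_jR(\iota+w)\|^2$. Let $T$ be a power of two and $D_1,\dots,D_r$ positive integers. There is an algorithm, independent of $w$ and $\sigma$, that starts from $\iota$ and outputs $\sigma$ with error probability at most
\[
\frac2T\Big(\|w\|^2+\sum_jD_jm_j\Big).
\]
It makes $T$ controlled calls to $R$ and $\lfloor T/D_j\rfloor$ controlled calls to $U_j$. It also uses $O(T)$ coherent tests for each of $\iota,P_1,\dots,P_r$, and $O(rT\log(T+\sum_jD_j))$ other gates.
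\end{lemma}

\section{Main result}
\label{sec:main}

\paragraph{Proof Overview.} Composing optimal solutions for the gates gives a quantum walk to which Lemma~\ref{lem:BJY} applies. The number of queries is governed by the mass of $w$ at the leaves, and the number of steps by its total mass. In a deep formula these can be far apart. For a path of $N$ alternating AND and OR gates they are of order $\sqrt N$ and $N$.

We would therefore like to cross a whole path of heavy children in one step. The obstacle is that a solution of dimension $m$ uses $2m$ copies of each child. A path of length $\ell$ then unfolds into $(2m)^\ell$ copies, which is too many to preprocess.

Lemma~\ref{lem:principal} shows that one copy of the heavy child is special. The mass on all the other copies is at most a constant times the mass on the light children plus the increase in the adversary bound at the gate. We collapse the path along these special copies only, and treat all other copies as subroutine calls. The calls are paid for by a potential with two terms, the logarithm of the size and the logarithm of the adversary bound. Collapsing a comb in one step, under a potential with two terms, is a technique used by Fournier, Limaye, Malod, Srinivasan and Tavenas~\cite{FLMST} for algebraic formulas. Long paths also receive special treatment in~\cite{ReiGame}.

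Two implementation problems remain. A collapsed path is a reflection in dimension $O(N)$, which we factor into logarithmically many sparse layers. The subroutine calls may be nested very deeply, so we need a stack that works in superposition without random access.

\subsection{Proof of Theorem~\ref{thm:main}}

We first state the three lemmas that we need and deduce the theorem. The lemmas are proved in Sections~\ref{sec:collapse} to~\ref{sec:stack}.

Let $K\subseteq\R^n$ be a subspace. For a set $I$ of coordinates, $\R^I$ denotes the vectors supported on $I$, and $\proj_I$ the projection onto $\R^I$. The \emph{width} of $K$ is the maximum of
\[
\dim(\proj_IK)-\dim(K\cap\R^I)
\]
over all intervals $I$.

A \emph{port} is a labelled coordinate. A \emph{query port} $e$ is labelled by a leaf $c(e)$. A \emph{call port} $e$ is labelled by a node $c(e)$ and a sign $\tau(e)\in\{\pm1\}$. Given an input $x$, put $\sigma_v=+1$ if $\varphi_v(x)=1$ and $\sigma_v=-1$ otherwise. The \emph{sign} of a port is $\sigma(e)=\sigma_{c(e)}$ for a query port, and $\sigma(e)=\tau(e)\sigma_{c(e)}$ for a call port.

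\begin{lemma}
\label{lem:collapse}
In time $\poly(N)$ one can compute a number $A$ with $1\le A\le3\Adv(\varphi)$ and, for each node $v$,
\begin{itemize}
\item an ordered set $E_v$ of $O(N)$ ports, whose call ports are labelled by proper descendants of $v$;
\item a rational subspace $K_v\subseteq\R^{\{0_v\}\cup E_v}$ of width $O(1)$, where $0_v$ is one further coordinate.
\end{itemize}
For every input $x$ there are vectors $w_v\in\R^{\{0_v\}\cup E_v}$ with the following properties.
\begin{enumerate}
\item[(a)] We have $w_v(0_v)=1$, and $w_v(e)=0$ for every port $e$ with $\sigma(e)\ne\sigma_v$.
\item[(b)] If $\sigma_v=1$ then $w_v\in K_v$, and otherwise $w_v\in K_v^\perp$.
\item[(c)] The numbers defined recursively by the sums over $E_v$
\[
q_v=\sum_{e\text{ query}}w_v(e)^2+\sum_{e\text{ call}}w_v(e)^2\,q_{c(e)},\qquad
t_v=\sum_{e\text{ call}}w_v(e)^2\,(1+t_{c(e)})
\]
satisfy $q_\rt\le A$ and $t_\rt\le25A(\log N+\ln A)$.
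\end{enumerate}
\end{lemma}

\begin{lemma}
\label{lem:reflect}
Let $K\subseteq\R^n$ have width $O(1)$ and be given by a rational basis of total bit length $\poly(N)$. Let $\eta\ge1/\poly(N)$. After $\poly(N)$ preprocessing, the reflection through $K$ can be applied to a register with basis states $\ket1,\dots,\ket n$, up to error $\eta$ in operator norm, in time $\polylog N$.
\end{lemma}

\paragraph{The walk.} Call the elements of $\{0_v\}\cup E_v$ the \emph{symbols of $v$}. Different nodes have disjoint sets of symbols, so there are $O(N^2)$ symbols. A \emph{stack} is a list $(e_0,\dots,e_h)$ in which $e_0$ is a symbol of the root and, for $i<h$, the symbol $e_i$ is a call port and $e_{i+1}$ is a symbol of $c(e_i)$. Its \emph{top} is $e_h$. Calls go to proper descendants, so $h<N$.

The stacks form an orthonormal basis of our space, and the initial state $\iota$ is the stack $(0_\rt)$. We use three unitaries.
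\begin{itemize}
\item $R$ applies the reflection through $\bigoplus_vK_v$ to the top symbol.
\item $Z$ maps $(\dots,e)\mapsto(\dots,e,0_{c(e)})$ and $(\dots,e,0_{c(e)})\mapsto\tau(e)\,(\dots,e)$ for each call port $e$. It fixes all other stacks.
\item $O_x$ multiplies a stack by $\sigma(e)$ if its top is a query port $e$. It fixes all other stacks.
\end{itemize}

\begin{lemma}
\label{lem:stack}
Let $J=\lceil\log N\rceil$. For every $\rho\in\{0,\dots,2^J-1\}$ there is an encoding of stacks by bit strings, with the top symbol in a fixed register, and a partition of the stacks moved by $Z$ into sets $\mathcal P_0,\dots,\mathcal P_J$ whose spans are invariant under $Z$. Let $Z_j$ act as $Z$ on $\mathcal P_j$ and as the identity on other stacks.
\begin{enumerate}
\item[(a)] Preparing $\iota$ and testing membership in $\mathcal P_j$ take time $\polylog N$. Applying $Z_j$ takes time $2^j\polylog N$.
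\item[(b)] For uniformly random $\rho$, each stack lies in $\mathcal P_j$ with probability at most $2^{-j}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $x$ and take the vectors $w_v$ from Lemma~\ref{lem:collapse}. For a stack in which $e_i$ is a symbol of $v_i$, define
\[
\Psi(e_0,\dots,e_h)=\Big(\prod_{i<h}\sigma_{v_i}w_{v_i}(e_i)\Big)\,w_{v_h}(e_h).
\]
Then $\Psi=\iota+w$ with $w\perp\iota$. We claim that
\begin{equation}
\label{eq:fixed}
O_xZR\,(\iota+w)=\sigma_\rt\,\iota+w.
\end{equation}
Fix all symbols below the top, and write $v=v_h$. As a function of the top symbol, $\Psi$ equals $\alpha w_v$ for some scalar $\alpha$. By property~(b), $R$ multiplies this vector by $\sigma_v$. In particular $\iota$ gets the coefficient $\sigma_\rt$, which $Z$ and $O_x$ leave alone. There are three other kinds of stack.
\begin{itemize}
\item A stack $(\dots,e)$ ending in a query port gets the coefficient $\sigma(e)\sigma_v\alpha w_v(e)$. By property~(a) this is $\alpha w_v(e)$.
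\item A stack $(\dots,e,0_{c(e)})$ receives $\sigma_v\alpha w_v(e)$ from $(\dots,e)$. This is its coefficient in $\Psi$.
\item A stack $(\dots,e)$ ending in a call port receives $\tau(e)\sigma_{c(e)}\sigma_v\alpha w_v(e)$ from $(\dots,e,0_{c(e)})$. By property~(a) this is again $\alpha w_v(e)$.
\end{itemize}
This proves~\eqref{eq:fixed}. Unrolling the recursions in property~(c) shows that $\Psi$ has mass $q_\rt$, $t_\rt$ and $t_\rt$ on the three kinds of stack, respectively. Hence
\[
\|w\|^2\le W:=A+50A(\log N+\ln A)=O(A\log N).
\]

Choose $\rho$ uniformly at random. Apply Lemma~\ref{lem:BJY} with the unitaries $Z_0,\dots,Z_J,O_x$, which act on disjoint sets of stacks. Let $T$ be the least power of two with $T\ge40(J+3)W$. Give $Z_j$ the period $D_j=2^j$, and give $O_x$ the period $D=\lceil T/(40A)\rceil$.

The vectors $R\Psi$ and $\Psi$ differ only in the signs of their entries. So $O_x$ acts on mass at most $A$, and by Lemma~\ref{lem:stack}(b) the expected mass on which $Z_j$ acts is at most $2^{-j}W$. The error probability, averaged over $\rho$, is at most
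\[
\frac2T\Big(W+(J+1)W+\frac T{40}+A\Big)\le\frac1{10}.
\]

The algorithm applies $O_x$ at most $T/D\le40A$ times, using two queries each time. This is at most $240\Adv(\varphi)$ queries.

An interval of coordinates meets at most two summands of $\bigoplus_vK_v$ partially, so this subspace has width $O(1)$. We implement $R$ by Lemma~\ref{lem:reflect} with $\eta=1/(100T)$. This changes the final state by at most $1/100$, and the error probability stays below $1/3$. The tests for $\iota$ and for query ports only read the top symbol. The calls to the $Z_j$ take total time $\sum_j\lfloor T/2^j\rfloor\,2^j\polylog N$. The whole algorithm therefore takes time $T\polylog N=\Adv(\varphi)\polylog N$.
\end{proof}

\subsection{Collapsing the heavy paths}
\label{sec:collapse}

We start with a single gate $g$ in normal form, with weights $s_i\in[1,3N]$ that are multiples of $1/(2N)$. Write $y^0=(0,z)$ and $y^1=(1,z)$ for the pair in~\eqref{eq:sensitive}, and let $\Lambda$ be the first coordinate axis of $\R^m$. The first lemma deals with finite precision.

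\begin{lemma}
\label{lem:round}
In time $\poly(N)$ one can find a multiple $B$ of $1/(2N)$, and a rational solution for $g$ in dimension $m=2^k+4^k$ of cost at most $B$, such that
\[
B\le\Adv_s(g)+1/N\qquad\text{and}\qquad\dist(u_{y^1,1},\Lambda)^2\le B-s_1.
\]
\end{lemma}

\begin{proof}
An optimal solution exists in dimension $2^k$, and its entries are $O(\sqrt N)$. Rotate the vectors $u_{y,1}$ so that $u_{y^1,1}\in\Lambda$. Let $\theta=1/(CN^2)$ for a large integer constant $C$, and round all entries to the nearest multiple of $\theta^2$.

For a pair with $g(y)=1$ and $g(y')=0$, the left side of~\eqref{eq:dual} is now $1-\epsilon$, where $|\epsilon|=O(\theta^2\sqrt N)$ and $\epsilon$ is a multiple of $\theta^4$. Choose $i$ with $y_i\ne y_i'$. In a new coordinate reserved for this pair, give $u_{y,i}$ the entry $\theta$ and $u_{y',i}$ the entry $\epsilon/\theta$. After doing so for all pairs, \eqref{eq:dual} holds exactly. The cost has increased by $O(\theta^2N^2)$, and $\dist(u_{y^1,1},\Lambda)^2=O(\theta^2)$. For large $C$ both quantities are at most $1/(2N)$. Since $\Adv_s(g)\ge s_1$, any multiple $B$ of $1/(2N)$ between $\Adv_s(g)+1/(2N)$ and $\Adv_s(g)+1/N$ works.

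This solution has $O(1)$ entries, each a multiple of $\theta^3$ of size $O(\sqrt N)$. We search all $\poly(N)$ such families and keep one that admits the least $B$.
\end{proof}

For such a solution, put
\[
\Delta=B-s_1\ge0,\qquad\lambda(y)=\sum_{i\ge2}\|u_{y,i}\|^2,\qquad
\nu(y)=\begin{cases}\dist(u_{y,1},\Lambda)^2&\text{if }y_1=g(y),\\ \|u_{y,1}\|^2&\text{otherwise.}\end{cases}
\]
The quantity $\nu(y)$ will be the mass on the copies of the heavy child that we do not collapse.

\begin{lemma}
\label{lem:principal}
For every $y$ we have $\nu(y)\le3\lambda(y)+21\Delta$.
\end{lemma}

\begin{proof}
Write $a_y=u_{y,1}$. All weights are at least $1$, so $s_1\|a_y\|^2+\lambda(y)\le B$ and $\|a_y\|^2\le1+\Delta$. By~\eqref{eq:dual} we have $\langle a_{y^0},a_{y^1}\rangle=1$, and hence $\|a_{y^0}\|^2+\|a_{y^1}\|^2\ge2$. It follows that
\[
\lambda(y^0)+\lambda(y^1)\le2\Delta\qquad\text{and}\qquad\|a_{y^0}-a_{y^1}\|^2\le2\Delta.
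\]
Given $y$, let $y'\in\{y^0,y^1\}$ be the input with $g(y')\ne g(y)$. In~\eqref{eq:dual} for this pair, the terms with $i\ge2$ contribute at most $(\lambda(y)+\lambda(y'))/2\le\lambda(y)/2+\Delta$.

If $y_1\ne g(y)$, then $y_1=y_1'$ and these are all the terms. So $1\le\lambda(y)/2+\Delta$, and $\nu(y)\le1+\Delta\le\lambda(y)/2+2\Delta$.

If $y_1=g(y)$, then $y_1\ne y_1'$ and $\langle a_y,a_{y'}\rangle\ge1-\lambda(y)/2-\Delta$. Therefore $\|a_y-a_{y'}\|^2\le\lambda(y)+4\Delta$, and
\[
\nu(y)\le3\Big(\|a_y-a_{y'}\|^2+\|a_{y'}-a_{y^1}\|^2+\dist(a_{y^1},\Lambda)^2\Big)\le3\lambda(y)+21\Delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:collapse}]
Put $A_v=1$ at the leaves. At a gate $v$ with children $c_1,c_2,\dots$, apply Lemma~\ref{lem:round} with $s_i=A_{c_i}$ and let $A_v$ be the resulting $B$. Then $A_v\ge A_{c_i}$ for all $i$. Each level loses a factor of at most $1+1/N$, so Theorem~\ref{thm:adv} gives inductively
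\[
A_v\le(1+1/N)^{\mathrm{height}(v)}\Adv(\varphi_v)\le3\Adv(\varphi_v)\le3N.
\]
We take $A=A_\rt$.

\medskip\noindent\emph{One gate.} We use the canonical span program of~\cite{ReiSpan}, written as a subspace. The gate $g$ at $v$ gets an entry coordinate and, for each input $i$ and bit $b$, a block $(i,b)$ of $m$ call ports labelled by the node $c_i$ and the sign $2b-1$. For an assignment $y$ to its inputs, let $\gamma_y$ be the vector with entry coordinate $1$ that contains, for every $i$,
\[
u_{y,i}\text{ in block }(i,y_i)\ \text{ if }g(y)=1,\qquad -u_{y,i}\text{ in block }(i,1-y_i)\ \text{ if }g(y)=0,
\]
and zeros elsewhere. Let $G_v$ be the span of the $\gamma_y$ with $g(y)=1$. Equation~\eqref{eq:dual} says that $\gamma_y\in G_v^\perp$ when $g(y)=0$. If $y$ lists the values of the children on input $x$, then every port used by $\gamma_y$ has sign $\sigma_v$.

Call the first port of block $(1,1)$ \emph{principal}, and the others \emph{side ports}. The vector $\gamma_y$ places $\pm u_{y,1}$ in block $(1,1)$ exactly when $y_1=g(y)$. So its mass on the side ports is $\lambda(y)+\nu(y)$.

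\medskip\noindent\emph{The subspaces.} For a leaf $v$, let $E_v$ consist of one query port labelled $v$. Let $K_v$ be spanned by $(1,1)$, and put $w_v=(1,\sigma_v)$. Properties (a) and (b) hold.

For a gate $v$ with heavy child $c$, let $E_v$ consist of the side ports of $v$ followed by a fresh copy of $E_c$. Write vectors of $G_v$ as (entry, principal, side), and define
\[
K_v=\{(\alpha,\xi,\zeta):\ (\alpha,\beta,\xi)\in G_v\text{ and }(\beta,\zeta)\in K_c\text{ for some }\beta\}.
\]
Let $y$ list the values of the children on input $x$, and write $\gamma_y=(1,\beta,\xi)$ and $w_c=(1,\zeta)$. Put
\[
w_v=(1,\ \xi,\ \sigma_v\beta\zeta).
\]
If $\beta\ne0$ then $\sigma_c=\sigma_v$. By induction this gives (a), and also $w_v\in K_v$ when $\sigma_v=1$. Suppose that $\sigma_v=-1$, and let $(\alpha',\xi',\zeta')\in K_v$ with hidden coordinate $\beta'$. Then
\[
\alpha'+\beta\beta'+\langle\xi,\xi'\rangle=0\qquad\text{and}\qquad\beta\big(\beta'+\langle\zeta,\zeta'\rangle\big)=0.
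\]
Subtracting shows that $w_v$ is orthogonal to $(\alpha',\xi',\zeta')$. This proves (b).

\medskip\noindent\emph{Width.} Follow heavy children from $v$ down to a leaf, and identify the principal port of each gate with the entry coordinate of the next node. Let $\widehat K$ be the space of assignments to all coordinates of these nodes that lie in the local subspace of every node. Then $K_v$ is obtained from $\widehat K$ by forgetting the identified coordinates. In particular Gaussian elimination finds a basis of $K_v$ in polynomial time.

Let $I$ be an interval of coordinates of $K_v$, where $0_v$ comes first and belongs to $v$. Consider the first and last nodes of the path that contribute to $I$. The assignments in $\widehat K$ that vanish on all coordinates of these two nodes form a subspace of codimension at most $2(1+2km)$. Such an assignment remains in $\widehat K$ if we set to zero everything that is not between the two nodes. So its projection to $I$ lies in $K_v\cap\R^I$. The width is therefore at most $2(1+2km)$.

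\medskip\noindent\emph{The potential.} At a leaf we have $q_v=1$ and $t_v=0$. At a gate, put $\mu_i=\|u_{y,i}\|^2$, so that $\sum_i\mu_iA_{c_i}\le A_v$. The definition of $w_v$ gives
\[
q_v=\sum_i\mu_iq_{c_i},\qquad t_v=\sum_i\mu_it_{c_i}+\lambda(y)+\nu(y).
\]
Thus $q_v\le A_v$ by induction. Define
\[
\Phi_v=\log N_v+\ln A_v.
\]
We show by induction that $t_v\le25A_v\Phi_v$. Consider
\[
\Gamma:=A_v\Phi_v-\sum_i\mu_iA_{c_i}\Phi_{c_i}
=\Big(A_v-\sum_i\mu_iA_{c_i}\Big)\Phi_v+\sum_i\mu_iA_{c_i}\,(\Phi_v-\Phi_{c_i}).
\]
The right side is a combination of $\Phi_v$ and the differences $\Phi_v-\Phi_{c_i}$, with nonnegative coefficients that sum to $A_v$. We have $\Phi_v\ge1$, and $\Phi_v-\Phi_{c_i}\ge1$ for each light child. For the heavy child, with $\Delta=A_v-A_{c_1}$,
\[
\Phi_v-\Phi_{c_1}\ge\ln(A_v/A_{c_1})\ge\Delta/A_v.
\]
All these quantities are at least $\Delta/A_v$, so $\Gamma\ge\Delta$. The light children alone give $\Gamma\ge\lambda(y)$. By Lemma~\ref{lem:principal},
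\[
\lambda(y)+\nu(y)\le4\lambda(y)+21\Delta\le25\,\Gamma.
\]
This completes the induction and proves (c).
\end{proof}

\subsection{Reflecting through a subspace of small width}
\label{sec:reflect}

We use nested bases, as in fast algorithms for hierarchically semiseparable matrices~\cite{CGP}. Cornelissen~\cite{Cor} uses a related recursion, with precomputed flows, to reflect through the circulation space of a graph.

\begin{proof}[Proof of Lemma~\ref{lem:reflect}]
Let $d$ be the width. Append coordinates on which $K$ vanishes until $n$ is a power of two. For a dyadic interval $I$, define
\[
K_I=K\cap\R^I,\qquad L_I=K^\perp\cap\R^I,\qquad M_I=\R^I\ominus(K_I\oplus L_I).
\]
Since $L_I=\R^I\ominus\proj_IK$, we have $\dim M_I\le d$. If $I'$ and $I''$ are the halves of $I$, then
\begin{equation}
\label{eq:nested}
M_{I'}\oplus M_{I''}=M_I\oplus\big(K_I\ominus(K_{I'}\oplus K_{I''})\big)\oplus\big(L_I\ominus(L_{I'}\oplus L_{I''})\big),
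\end{equation}
because both sides are the orthogonal complement of $K_{I'}\oplus K_{I''}\oplus L_{I'}\oplus L_{I''}$ in $\R^I$.

We construct orthonormal bases $\mathcal B_0,\dots,\mathcal B_{\log n}$ of $\R^n$. The basis $\mathcal B_\ell$ contains a basis of $M_I$ for each dyadic interval of length $2^\ell$, and each of its other vectors lies in $K$ or in $K^\perp$. The standard basis serves as $\mathcal B_0$. To get $\mathcal B_{\ell+1}$, for each $I$ of length $2^{\ell+1}$ we replace the basis of the left side of~\eqref{eq:nested} by bases of the three summands on the right. The new vectors take over the indices of the old ones.

For the full interval we have $M_I=0$, so the reflection is diagonal in the last basis. It is therefore a product of one diagonal sign matrix and $2\log n$ changes of basis. Each change of basis is a direct sum of orthogonal blocks of size at most $2d$.

All the subspaces above are rational and can be computed directly from $K$. Gram--Schmidt gives basis vectors that are rational vectors divided by their norms. So we can compute the blocks to any inverse polynomial accuracy in polynomial time. Pad the blocks to a common constant size. Each is then a sign matrix times a fixed sequence of $O(1)$ plane rotations. We store signs and $O(\log N)$-bit angles that approximate it within $\eta/(2\log n)$. Exhaustive search finds them.

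To apply one change of basis, use lookups in both directions to replace the index by the name of its block and its position in the block. Look up the angles and signs from the name, apply them to the position register, and erase them. Then convert back to an index. This takes time $\polylog N$, and so does the diagonal sign matrix. The error of a direct sum is the largest error of a block, so the total error is at most $\eta$.
\end{proof}

\subsection{Removing the need for random access}
\label{sec:stack}

In the oblivious simulation of Pippenger and Fischer~\cite{PF}, a block of $2^j$ tape cells is moved once every $2^j$ steps or so. Our costs have the same form. However, the layout of our memory must depend only on the current stack, since any record of its history would prevent interference.

\begin{proof}[Proof of Lemma~\ref{lem:stack}]
Take $2^{J+1}$ cells, each holding a symbol or a blank, where the blank is the all-zero string. To encode $(e_0,\dots,e_h)$, first write $e_i$ at address $\rho+i$ and blanks elsewhere. Store $a=\rho+h<2^{J+1}$ in a head register. Then, for $j=J,J-1,\dots,0$ in this order, exchange the blocks of cells $[0,2^j)$ and $[2^j,2^{j+1})$ if bit $j$ of $a$ is $1$.

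Just before step $j$, the first $2^{j+1}$ cells hold, in order, the aligned block of $2^{j+1}$ addresses that contains $a$. At the end, cell $0$ holds the top symbol. In particular $\iota$ is encoded by $\rho$ in the head register, $0_\rt$ in cell $0$ and blanks elsewhere.

The operator $Z$ exchanges pairs of stacks $(\dots,e)$ and $(\dots,e,0_{c(e)})$, whose heads are at consecutive addresses $a-1$ and $a$. Put both stacks in $\mathcal P_j$, where $2^j$ is the largest power of two dividing $a$. We have $j\le J$ because $0<a<2^{J+1}$. Membership can be tested from the top symbol and the head register. For a fixed pair, $a-\rho$ does not depend on $\rho$, so $2^j$ divides $a$ with probability $2^{-j}$. This proves (b).

To apply $Z_j$, compute a flag for membership in $\mathcal P_j$ and do the following when it is set.
\begin{enumerate}
\item Undo the exchanges for bits $0,\dots,j$. The addresses $a-1$ and $a$ agree in all higher bits. So cell $2^j-1$ now holds $e$, and cell $2^j$ holds a blank or $0_{c(e)}$ according as bit $j$ of the head is $0$ or $1$.
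\item Look up $0_{c(e)}$ and XOR it into cell $2^j$. If bit $j$ of the head is $1$, apply the sign $\tau(e)$.
\item Flip bits $0,\dots,j$ of the head, and redo the exchanges for bits $j,\dots,0$.
\end{enumerate}
The resulting stack is again in $\mathcal P_j$, so the flag can be erased. We have used $O(2^j)$ controlled swaps of cells and $\polylog N$ other operations. This proves (a).
\end{proof}

\section{Game trees}
\label{sec:games}

The algorithm of~\cite{CGY} runs a binary search with leaves as pivots, which takes about $\log N$ rounds. We take as pivots the values of a constant number of much smaller trees, and compute only a few of these values. The principle of deciding many subproblems but solving few of them underlies Pearl's SCOUT algorithm~\cite{Pearl} and Chan's randomized optimization technique~\cite{Chan}. In those algorithms the answer is the minimum or maximum of the answers to the subproblems. We only use that it equals one of them.

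Break ties by writing $i\prec j$ if $x_i<x_j$, or if $x_i=x_j$ and $i<j$. This order can be queried with $O(1)$ comparisons. Let $\val(F)$ be the leaf obtained by evaluating $F$ in the order $\prec$. The map $i\mapsto x_i$ is monotone, so this leaf attains the value of $F$. Every node on the path to it evaluates to the same leaf, so the path is a line of optimal play. We may assume that all gates are binary.

The smaller trees come from the decomposition of Spira~\cite{Spira} and Brent~\cite{Brent}.

\begin{lemma}
\label{lem:candidates}
Let $F$ have $n\ge2$ leaves and let $\ell\ge1$. There is a list of at most $3^\ell$ MIN-MAX trees, each on at most $\max\{1,(2/3)^\ell n\}$ of the leaves of $F$, such that on every input $\val(F)$ is the value of some tree in the list.
\end{lemma}

\begin{proof}
Follow heavy children from the root to the first node $v$ with at most $2n/3$ leaves below it. It has more than $n/3$. Let $C(y)$ be the value of the root when the subtree $F_v$ is replaced by $y$. The map $C$ is a composition of maps $y\mapsto\min(y,a)$ and $y\mapsto\max(y,a)$. By induction on their number,
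\[
C(y)=\max\big(C(-\infty),\min(y,C(+\infty))\big).
\]
So $\val(F)$ is one of $\val(F_v)$, $C(-\infty)$ and $C(+\infty)$. After constants are propagated, each of the last two is either infinite, in which case we discard it, or a binary MIN-MAX tree on leaves outside $F_v$. This gives at most three trees with at most $2n/3$ leaves each. Repeat for $\ell$ levels, leaving single leaves as they are.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:game}]
Let $H$ be a tree with at most $n$ leaves, and let $p$ be any leaf of the input. Replace min by AND and max by OR in $H$. On the bits $[i\succ p]$ the resulting formula computes $[\val(H)\succ p]$, and likewise for $\succeq$. By Corollary~\ref{cor:andor}, $O(\sqrt n)$ comparisons suffice to decide, with any constant error probability, whether $\val(H)$ is below, equal to or above $p$. We call this \emph{testing $H$ against $p$}.

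We now describe a recursive algorithm for a tree $F$ with $n$ leaves. If $n=1$, return the leaf. Otherwise let $\mathcal C$ be the list from Lemma~\ref{lem:candidates} with $\ell=32$, and perform the following round at most $r=222$ times.
\begin{enumerate}
\item Choose a uniformly random member of $\mathcal C$ and run the algorithm on it. Let $p$ be the leaf returned.
\item Test $F$ against $p$. If they are equal, return $p$.
\item Test every member of $\mathcal C$ against $p$. Keep those whose values lie strictly on the same side of $p$ as $\val(F)$.
\end{enumerate}
If the list becomes empty or the rounds run out, return an arbitrary leaf. Each test is run with error probability at most $1/(6r(3^\ell+1))$.

We prove by induction on $n$ that the algorithm returns $\val(F)$ with probability at least $2/3$. Replacing the tests at this level of the recursion by perfect ones changes that probability by at most $1/6$, so suppose that they are perfect. Then Step~2 never returns a wrong leaf, and Step~3 never removes a tree with value $\val(F)$. Both facts hold even if the recursive call fails.

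Let $X$ be the length of the list, and set $X=0$ once Step~2 has returned. Suppose that before some round $X_-$ members have values below $\val(F)$, $X_+$ have values above it, and $X_0$ have that value. Assume first that the recursive call succeeds. Choosing the $i$th lowest of the first group decreases $X$ by at least $i$, and so does choosing the $i$th highest of the second group. Choosing a member of the third group decreases $X$ to $0$. For each choice, the call succeeds with probability at least $2/3$. So the expected decrease is at least
\[
\frac23\cdot\frac1X\Big(\frac{X_-^2+X_+^2}2+X_0X\Big)\ \ge\ \frac23\cdot\frac1X\Big(\frac{(X-X_0)^2}4+X_0X\Big)\ \ge\ \frac X6.
\]
After $r$ rounds the expectation of $X$ is at most $3^{32}(5/6)^{222}<1/6$. Since $X\ge1$ until Step~2 returns, the total error probability is at most $1/6+1/6$.

The tests at this level use at most $c\sqrt n$ comparisons, for an absolute constant $c$. There are at most $r$ recursive calls, and calls on single leaves use no comparisons. By induction the total is at most
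\[
c\sqrt n+222\cdot2c\sqrt{(2/3)^{32}n}\le2c\sqrt n,
\]
because $222\cdot(2/3)^{16}<1/2$. The running time satisfies the same recurrence with $\polylog N$ in place of $c$.

Finally, every tree that can occur arises from the input tree by at most $O(\log N)$ of the three-way splits in Lemma~\ref{lem:candidates}. There are $\poly(N)$ such trees, they do not depend on $x$, and we preprocess them all.
\end{proof}

\section{Tightness}
\label{sec:tightness}

The matching lower bounds follow from known results. By Theorem~\ref{thm:adv}, evaluating $\varphi$ requires $\Omega(\Adv(\varphi))$ queries, and hence at least that much time. So for each individual formula, Theorem~\ref{thm:main} is optimal up to a constant factor in queries and up to a factor $\polylog N$ in time.

For a MIN-MAX tree, restrict the inputs to $\{0,1\}$. The tree becomes an AND-OR formula, and a comparison can be simulated with $O(1)$ bit queries. Given a leaf that attains the value, one more query evaluates the formula. The bound of Barnum and Saks~\cite{BS} now shows that $\Omega(\sqrt N)$ comparisons are necessary. This completes the proof of Theorem~\ref{thm:game}.

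\section{Conclusion and Open questions}
\label{sec:final}

We have shown that read-once formulas over a finite gate set need no balance condition to be evaluated with optimally many queries in nearly optimal time, and that every MIN-MAX tree has quantum query complexity $\Theta(\sqrt N)$. We made no attempt to optimize the constants, which are very large in Section~\ref{sec:games}. Three questions remain.

\paragraph*{Space.} The algorithm of Theorem~\ref{thm:main} never applies $Z_j$ when $2^j>T$, so it touches only $\Adv(\varphi)\polylog N$ qubits. Do $\polylog N$ qubits suffice over every finite gate set, with the same number of queries? Our stacks can be deep because a heavy child may be called through a side port.

\paragraph*{Large gates.} Our preprocessing and time bounds depend on the fan-in $k$, although the query bound does not. It would be interesting to have a time-efficient optimal algorithm for unbalanced formulas with threshold gates of unbounded fan-in.

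\paragraph*{Other ordered gates.} Every monotone Boolean gate extends to totally ordered inputs; majority, for example, becomes the median. Does the extension of a read-once formula over a finite set of monotone gates always have the same query complexity as the formula, up to a constant factor? The argument of Section~\ref{sec:games} needs the cost of a test to fall quickly under splitting, and we do not know how to arrange this in general.

\appendix

\section{The Belovs--Jeffery--Yolcu simulation}
\label{sec:BJY}

We prove Lemma~\ref{lem:BJY}. The argument is that of~\cite{BJY}, specialized to the computation of a sign.

Add a label register whose values are the numbers $0,\dots,2T-1$, a working label $\star$, and buffer labels $(j,d)$ with $0\le d<D_j$. For $\epsilon\in\{\pm1\}$ put
\[
\psi_\epsilon=\frac1{\sqrt{2T}}\Big(\epsilon\sum_{t<T}\ket t+\sum_{T\le t<2T}\ket t\Big)\otimes\iota.
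\]
These two states are distinguished perfectly by measuring the leading bit of $t$ in the Hadamard basis. The algorithm prepares $\psi_{+1}$, performs the following round for $t=0,\dots,T-1$, and then makes this measurement.
\begin{enumerate}
\item Exchange $\ket t\otimes\iota$ and $\ket\star\otimes\iota$.
\item Apply $R$, controlled on the label $\star$.
\item For each $j$, exchange the labels $\star$ and $(j,t\bmod D_j)$ on the range of $P_j$. Then, if $D_j$ divides $t+1$, apply $U_j$ controlled on the label having the form $(j,\cdot)$.
\item Exchange $\ket t\otimes\iota$ and $\ket\star\otimes\iota$.
\end{enumerate}
The resources are as stated in the lemma. Let $U$ be the product of all the rounds, put $\Psi=\iota+w$, and define
\[
\chi=\frac1{\sqrt{2T}}\Big(\ket\star\otimes w+\sum_{j,d}\ket{j,d}\otimes U_jP_jR\Psi\Big).
\]

We follow the vector $\psi_{+1}+\chi$ through round $t$, omitting the factor $1/\sqrt{2T}$. The label $\star$ holds $\Psi$ after Step~1 and $R\Psi$ after Step~2. Step~3 moves each component $P_jR\Psi$ into a buffer slot and replaces it by $U_jP_jR\Psi$. The label $\star$ then holds $U_r\cdots U_1R\Psi=\sigma\iota+w$. Step~4 moves $\sigma\iota$ to the label $t$ and leaves $w$ at $\star$. Once all $D_j$ slots of buffer $j$ have been used, the single call to $U_j$ restores all of them. So the same description applies to every round.

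It follows that $U(\psi_{+1}+\chi)=\psi_\sigma+\chi'$ with $\|\chi'\|=\|\chi\|$. Hence $\|U\psi_{+1}-\psi_\sigma\|\le2\|\chi\|$, and the error probability is at most
\[
4\|\chi\|^2=\frac2T\Big(\|w\|^2+\sum_jD_jm_j\Big).
\]
This proves the lemma.

\end{document}
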